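\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reparith}{Theorem \ref{thm:arith}}
\newtheorem*{repall}{Theorem \ref{thm:all}}
\newtheorem*{reptangent}{Theorem \ref{thm:tangent}}
\newtheorem*{repint}{Corollary \ref{cor:int}}

\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\noindent{\Large\bfseries Short dense geodesics on arithmetic surfaces}

\bigskip
\begin{center}
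Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We bound the length of the shortest $\eps$-dense closed geodesic on a closed hyperbolic surface. For arithmetic surfaces, we lower the known bound of order $\frac1\eps\log\frac1\eps$ to $\frac1\eps\log\log\frac1\eps$. For arbitrary surfaces, we give the known bound an explicit leading constant and find the exact order of growth in the unit tangent bundle.

\section{Introduction}

The closed geodesics of a closed hyperbolic surface $X$ come arbitrarily close to every point, although the simple ones do not \cite{BirmanSeries}. It is natural to ask how much length this takes. Call a subset of $X$ \emph{$\eps$-dense} if it comes within distance $\eps$ of each point, and let $L_X(\eps)$ be the least length of an $\eps$-dense closed geodesic. The $\eps$-neighborhood of a closed geodesic of length $\ell$ has area at most $2\ell\sinh\eps$, so
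\begin{equation}\label{eq:lower}
L_X(\eps)\ \geq\ \frac{\area(X)}{2\sinh\eps}.
\end{equation}
Basmajian, Parlier and Souto \cite{BPS} proved that $L_X(\eps)\leq C_X\frac1\eps\log\frac1\eps$, and raised the problem of understanding the logarithmic gap. Doan \cite{Doan} extended their theorem to surfaces with cusps. To our knowledge, no upper bound of smaller order was known for any $X$. We show that on arithmetic surfaces almost all of the gap can be closed.

\begin{theorem}\label{thm:arith}
Let $X$ be a closed arithmetic hyperbolic surface. There is a constant $C_X$ such that, for all $\eps\leq\frac1{10}$,
$$
L_X(\eps)\ \leq\ C_X\,\frac1\eps\,\log\log\frac1\eps .
$$
\end{theorem}

There are arithmetic surfaces in every genus $g\geq 2$, for instance the covers of the Bolza surface, though only finitely many in each. The bound on self-intersection numbers in \cite{BPS} improves in the same way.

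\begin{corollary}\label{cor:int}
Let $X$ be a closed arithmetic hyperbolic surface. There is a constant $C_X$ such that, for all $\eps\leq\frac1{10}$, some $\eps$-dense closed geodesic $\gamma$ satisfies
$$
i(\gamma,\gamma)\ \leq\ C_X\,\frac1{\eps^2}\left(\log\log\frac1\eps\right)^2 .
$$
\end{corollary}

The construction in \cite{BPS} fills $X$ with about $\frac1\eps$ short segments and joins them, at a cost of about $\log\frac1\eps$ for each. We use the same joining principle. The cost does not depend on the length of the piece being joined, so we aim to fill $X$ with long closed geodesics instead. This is done in Theorem \ref{thm:tech}. On an arithmetic surface, integer vectors define closed geodesics, and Minkowski's theorem finds one passing near a given point, as in Dirichlet's theorem on linear forms. Near the geodesics of unusually short vectors, this requires vectors that are too long, and so too numerous. But there the useful vectors come in long arithmetic progressions. A single condition on the value of the quadratic form then discards most vectors while keeping one from each progression. Line arrangements built from lattices appear, for another purpose, in work of Kallenberg \cite{Kallenberg}.

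Our other two results hold for all closed surfaces. The first shows that asymptotically the constant in \cite{BPS} need only depend on the genus, and that it can be taken to be the constant in \eqref{eq:lower}. It uses the random covering method of Rogers \cite{Rogers}.

\begin{theorem}\label{thm:all}
Let $X$ be a closed hyperbolic surface. There is a constant $C_X$ such that, for all $\eps\leq\frac1{10}$,
$$
L_X(\eps)\ \leq\ \frac{\area(X)}{2\eps}\left(\log\frac1\eps+3\log\log\frac1\eps+C_X\right).
$$
\end{theorem}

The second concerns the unit tangent bundle $UT(X)$, with the Sasaki metric. There the upper bound in \cite{BPS} is of order $\frac1{\eps^2}\log\frac1\eps$, and the logarithm can be removed entirely.

\begin{theorem}\label{thm:tangent}
Let $X$ be a closed hyperbolic surface. There is a constant $C_X$ such that, for all $\eps\leq\frac1{10}$, the shortest closed geodesic whose tangent vectors are $\eps$-dense in $UT(X)$ has length between $\frac1{C_X\eps^2}$ and $\frac{C_X}{\eps^2}$.
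\end{theorem}

On $X$ itself, the best conceivable statement is that $L_X(\eps)$ has order $\frac1\eps$ for every $X$. We neither prove nor disprove this. Theorem \ref{thm:arith} misses it by a factor $\log\log\frac1\eps$, and for non-arithmetic surfaces we improve the constant but not the order. A similar logarithmic gap occurs in Danzer's problem on point sets that meet all convex sets of a given volume; see \cite{SolomonWeiss}.

\medskip
\noindent{\bf Notation.} We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$, where $C$ depends only on $X$ and on choices fixed once and for all. We write $A\asymp B$ if $A\ll B\ll A$. In the proofs $\eps$ is small in terms of $X$; the remaining values are covered by enlarging the constants.

\section{Lattice vectors and geodesics in $\Hyp$}

In this section $X$ is closed and arithmetic. We use the following standard description \cite[Chapters 8 and 10]{MR}. There is a totally real number field $k\subset\R$ of degree $d$, with ring of integers $\Ok$, and a symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $k^3$ with coefficients in $\Ok$, such that $F(v)=\langle v,v\rangle$ has these properties:
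\begin{itemize}
\item $F$ has signature $(2,1)$, and its other $d-1$ Galois conjugates are definite;
\item $F$ has no nontrivial zero in $k^3$;
\item some finite cover of $X$ is $\Gamma\backslash\Hyp$, where $\Hyp$ is a sheet of $\{x\in\R^3: F(x)=-1\}$ and $\Gamma\subset SO(F,\Ok)$.
\end{itemize}
A covering map does not increase lengths or distances, so we may assume that $X=\Gamma\backslash\Hyp$.

Write $a^{(1)}=a,a^{(2)},\dots,a^{(d)}$ for the real conjugates of $a\in k$, and likewise for vectors. In this way $\Ok$ is a lattice in $\R^d$ and $\Ok^3$ is a lattice in $(\R^3)^d$. For $i\geq2$, the $i$-th conjugate of $F$ defines a Euclidean norm on the $i$-th copy of $\R^3$. We denote it by $|\cdot|_i$, so that $|v|_i^2=|F(v)^{(i)}|$ for $v\in k^3$. On the first copy we fix real coordinates in which $F=y_1^2+y_2^2-y_3^2$ and $y_3>0$ on $\Hyp$, and we let $|\cdot|_1$ be the usual Euclidean norm in these coordinates.

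We start with two facts about lattice points. A \emph{box} is a product of closed intervals.

\begin{lemma}\label{lem:box}
There is a constant $\kappa>0$ such that every box in $\R^d$ of volume at least $\kappa$ contains a point of $\Ok$. For any $r_1,\dots,r_d>0$, the number of nonzero $v\in\Ok^3$ with $|v|_i\leq r_i$ for all $i$ is $O\big((r_1\cdots r_d)^3\big)$.
\end{lemma}

\begin{proof}
Multiplication by a unit preserves $\Ok$ and volume. By Dirichlet's unit theorem, a suitable unit makes the sides of any given box comparable, up to a factor depending only on $k$. So a box of volume $V$ contains $O(1+V)$ points of $\Ok$, and at least one if $V$ is large.

For the second statement, each coordinate of $v$ lies in a box centered at $0$ of volume $O(r_1\cdots r_d)$. A nonzero element of $\Ok$ has norm at least $1$ in absolute value. Hence either there is no such $v$, or $r_1\cdots r_d\gg1$ and the bound follows.
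\end{proof}

Fix a closed disk $D\subset\Hyp$, centered at $(0,0,1)$, that projects onto $X$. Given $x\in D$, decompose each $u\in\R^3$ as
$$
u=h(u)+z(u)\,x,\qquad h(u)\in x^\perp,\quad z(u)=-\langle u,x\rangle .
$$
Then $F(u)=F(h(u))-z(u)^2$, and since $D$ is compact,
\begin{equation}\label{eq:compare}
|u|_1^2\ \asymp\ F(h(u))+z(u)^2 .
\end{equation}
If $F(u)>0$, then $\gamma_u=u^\perp\cap\Hyp$ is a geodesic, and
\begin{equation}\label{eq:dist}
\sinh\dist(x,\gamma_u)=\frac{|z(u)|}{\sqrt{F(u)}} .
\end{equation}
For $R>0$, consider the $\Gamma$-invariant set
$$
P(R)=\{v\in\Ok^3:\ F(v)>0\ \text{ and }\ |F(v)^{(i)}|\leq R^2\ \text{ for all } i\}.
$$

\begin{lemma}\label{lem:length}
Each $\Gamma$-orbit in $P(R)$ determines a closed geodesic on $X$, namely the projection of $\gamma_v$ for any $v$ in the orbit. The sum of the lengths of these geodesics, over all orbits, is $O(R^{3d})$.
\end{lemma}

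\begin{proof}
Suppose that $v\in P(R)$ and that $\gamma_v$ meets $D$. Applying \eqref{eq:compare} at a point of $\gamma_v\cap D$ gives $|v|_1\ll R$, and $|v|_i\leq R$ for $i\geq2$. By Lemma \ref{lem:box} there are $O(R^{3d})$ such vectors.

The projection of any $\gamma_v$ is the union of the projections of the chords $\gamma_w\cap D$, with $w$ in the orbit of $v$. There are finitely many such chords, so the projection is a closed geodesic. Its length is at most their number times the diameter of $D$. Now sum over the orbits.
\end{proof}

To find the geodesics that pass near a point $x\in D$, we stretch the direction of $x$. Define a Euclidean norm on the first copy of $\R^3$, and a norm on $(\R^3)^d$, by
$$
\|u\|_1^2=F(h(u))+\frac{z(u)^2}{\eps^2},\qquad \|v\|=\max\{\|v\|_1,|v|_2,\dots,|v|_d\}.
$$
Both depend on $x$ and $\eps$. Suppose that $u\neq0$ and $\|h(u)\|_1\geq\theta\|u\|_1$, where $\theta\geq2\eps$. Then $|z(u)|\leq\frac\eps\theta\|h(u)\|_1$, and \eqref{eq:dist} gives
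\begin{equation}\label{eq:flat}
0<F(u)\leq\|u\|_1^2\qquad\text{and}\qquad \dist(x,\gamma_u)\leq\frac{2\eps}{\theta}.
\end{equation}

Choose $v_1,v_2,v_3\in\Ok^3$ in turn, so that $v_j$ minimizes $\|\cdot\|$ outside the $k$-span of the previous ones. Put $\lambda_j=\|v_j\|$, so that $\lambda_1\leq\lambda_2\leq\lambda_3$.

\begin{lemma}\label{lem:minima}
There are constants $C>0$ and $0<c<1$, independent of $x$ and $\eps$, such that with $Q=C\eps^{-1/(3d)}$ the following hold:
\begin{enumerate}
\item[\rm(i)] $\lambda_1\lambda_2\lambda_3\leq Q^3$;
\item[\rm(ii)] $\|h(v_j)\|_1\geq c\lambda_j$ for at least one $j\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_1\leq\dots\leq\mu_{3d}$ be the successive minima of the lattice $\Ok^3$ for $\|\cdot\|$. The unit ball has volume $\asymp\eps$, so Minkowski's second theorem \cite{Cassels} gives $\mu_1\cdots\mu_{3d}\ll\frac1\eps$. Any $(j-1)d+1$ vectors that are independent over $\Q$ span a space of dimension at least $j$ over $k$. Hence $\mu_{(j-1)d+1}\geq\lambda_j$, and so $(\lambda_1\lambda_2\lambda_3)^d\ll\frac1\eps$. This proves (i).

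Let $\Delta=\det(v_1,v_2,v_3)$, a nonzero element of $\Ok$. Let $V_i$ be the volume of the parallelepiped spanned by $v_1^{(i)},v_2^{(i)},v_3^{(i)}$, measured with $\|\cdot\|_1$ if $i=1$ and with $|\cdot|_i$ otherwise. Then $V_1\asymp|\Delta|/\eps$, and $V_i\asymp|\Delta^{(i)}|$ for $i\geq2$. Therefore
$$
V_1\cdots V_d\ \gg\ \frac1\eps\ \gg\ (\lambda_1\lambda_2\lambda_3)^d .
$$
Each $V_i$ is at most $\lambda_1\lambda_2\lambda_3$, so $V_1\gg\lambda_1\lambda_2\lambda_3$. It follows that the parallelogram spanned by $v_1$ and $v_2$ has $\|\cdot\|_1$-area $\gg\lambda_1\lambda_2$.

The plane of this parallelogram meets $x^\perp$ in at least a line, so it has an orthonormal basis for $\|\cdot\|_1$ whose first vector lies in $x^\perp$. In this basis the first coordinate of $v_j$ is at most $\|h(v_j)\|_1$ in absolute value, and the second is at most $\lambda_j$. The area is thus at most $\|h(v_1)\|_1\lambda_2+\|h(v_2)\|_1\lambda_1$, which proves (ii).
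\end{proof}

We keep these values of $c$ and $Q$, and set $\delta=c/4$. By \eqref{eq:flat}, one of $\gamma_{v_1}$ and $\gamma_{v_2}$ passes within $O(\eps)$ of $x$. Since $P(Q)$ gives total length $O(\frac1\eps)$, this would finish the proof if we always had $\lambda_2\ll Q$. But $\lambda_2$ can be much larger when $\lambda_1$ is small. In that case we use the progression $w+av_1$, $a\in\Ok$, where $w$ is a multiple of $v_2$. The next lemma gives many disjoint $\Gamma$-invariant sets, each of which meets all such progressions.

\begin{lemma}\label{lem:color}
Let $R>0$ and $M\geq1$. There are pairwise disjoint sets $E_1,\dots,E_N\subset\Ok$, with $N\gg M^d$, that have the following property. Let $0<\lambda\leq R/M$, and let $v,w\in\Ok^3$ satisfy
$$
v\neq0,\qquad |v|_i\leq\lambda\quad\text{and}\quad|w|_i\leq R\quad\text{for } i\geq2 .
$$
If $d=1$, assume also that $v$ is primitive in $\Z^3$. Then for every $j\in\{1,\dots,N\}$ there is $a\in\Ok$ with
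$$
F(w+av)\in E_j,\qquad |a^{(1)}|\leq\frac{\delta R}{\lambda},\qquad |w+av|_i\leq2R\quad\text{for } i\geq2 .
$$
\end{lemma}

\begin{proof}
For bounded $M$ we can take $N=1$, $E_1=\Ok$ and $a=0$. So assume that $M$ is large.

\emph{The case $d\geq2$.} Let $N=\lfloor\delta M^d/\kappa\rfloor$, with $\kappa$ as in Lemma \ref{lem:box}. Divide $[R,2R)$ into intervals $I_1,\dots,I_N$ of length $R/N$, and put
$$
E_j=\{t\in\Ok:\ |t^{(2)}|^{1/2}\in I_j\}.
$$
The function $s\mapsto|w^{(2)}+sv^{(2)}|_2$ on $\R$ is $\lambda$-Lipschitz and unbounded, and it is at most $R$ at $s=0$. So at some $s_0$ it equals the midpoint of $I_j$. The box
$$
|a^{(1)}|\leq\frac{\delta R}\lambda,\qquad |a^{(2)}-s_0|\leq\frac{R}{4N\lambda},\qquad |a^{(i)}|\leq\frac R\lambda\quad(i\geq3)
$$
has volume $\frac{2^d\delta}{4N}\left(\frac R\lambda\right)^d\geq\frac{\delta M^d}{N}\geq\kappa$, so it contains some $a\in\Ok$. Then $|w+av|_2\in I_j$, which says that $F(w+av)\in E_j$. The other conditions follow from the triangle inequality.

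\emph{The case $d=1$.} The form $F$ is indefinite and has no nontrivial rational zero. By the Hasse--Minkowski theorem, there is a prime $p$ such that $F$ has no nontrivial zero over $\Q_p$. The primitive vectors of $\Z_p^3$ form a compact set, so there is an integer $s$ such that $2F(v)$ has $p$-adic valuation at most $s$ for every primitive $v$.

Let $q$ be the largest power of $p$ with $q\leq\delta M$. As $M$ is large, $p^{2s+1}$ divides $q$. Divide $\{0,\dots,q-1\}$ into $N=q/p^{2s+1}\gg M$ blocks of $p^{2s+1}$ consecutive integers. Let $E_j$ consist of the integers whose residue modulo $q$ lies in the $j$-th block.

Put $f(a)=F(w+av)$. Since $f'(1)-f'(0)=2F(v)$, there is $a_0\in\{0,1\}$ such that $f'(a_0)$ has valuation at most $s$. The $j$-th block contains an integer $t\equiv f(a_0)\pmod{p^{2s+1}}$. By Hensel's lemma, $f$ takes the value $t$ on $\Z_p$. Reducing modulo $q$, we get an integer $a$ with $f(a)\equiv t\pmod q$ and $0\leq a<q\leq\delta R/\lambda$.
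\end{proof}

The points at which $\lambda_1$ is very small will be handled with short segments.

\begin{lemma}\label{lem:short}
Let $\lambda>0$. There is a collection of $O(\lambda^{3d})$ chords of $D$ such that every $x\in D$ with $\lambda_1\leq\lambda$ lies within $O(\eps)$ of one of them.
\end{lemma}

\begin{proof}
For such a point $x$, the vector $v=v_1$ satisfies
\begin{equation}\label{eq:short}
v\neq0,\qquad |v|_1\leq C'\lambda,\qquad |v|_i\leq\lambda\quad(i\geq2)
\end{equation}
for a constant $C'$, and also $|\langle x,v\rangle|\leq\eps\lambda$. Fix any $v\in\Ok^3$ satisfying \eqref{eq:short}, and let $S_v$ be the set of $x\in D$ with $|\langle x,v\rangle|\leq\eps\lambda$.

We work in the Klein model, with coordinates $\xi=(y_1/y_3,y_2/y_3)$. Here $D$ is a Euclidean disk, geodesics are straight, and the Euclidean and hyperbolic metrics are comparable on $D$. Write $v=(\alpha,\tau)\in\R^2\times\R$ in the coordinates $y$. On $S_v$ we have $|\alpha\cdot\xi-\tau|\leq\eps\lambda$. We claim that $S_v$ lies in a Euclidean strip of width $O(\eps\lambda/|v|_1)$. This is trivial if $|v|_1\leq2\eps\lambda$ or if $S_v$ is empty. Otherwise $|\tau|\leq|\alpha|+\eps\lambda$, so $|\alpha|\geq|v|_1/4$, and the claim follows.

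Cut this strip into $O(\lambda/|v|_1)$ parallel strips of width at most $\eps$. In each one that meets $D$, take the longest chord of $D$ parallel to its sides. Every point of $S_v$ is within $O(\eps)$ of one of these chords.

By Lemma \ref{lem:box}, for each $j\geq0$ there are $O(2^{-3j}\lambda^{3d})$ vectors satisfying \eqref{eq:short} with $2^{-j-1}C'\lambda<|v|_1\leq2^{-j}C'\lambda$. Each contributes $O(2^j)$ chords. Summing over $j$ gives $O(\lambda^{3d})$.
\end{proof}

Together these lemmas give the covering that we need.

\begin{theorem}\label{thm:tech}
Let $X$ be a closed arithmetic hyperbolic surface. For all small $\eps>0$ and all $T\geq2$, there is an $O(\eps)$-dense subset of $X$ that consists of
\begin{itemize}
\item finitely many closed geodesics, of total length $O\big(\frac1\eps\log T\big)$, and
\item $O\big(\frac1{\eps T^3}\big)$ geodesic segments, each of length $O(1)$.
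\end{itemize}
\end{theorem}

\begin{proof}
The segments are the projections of the chords given by Lemma \ref{lem:short} for $\lambda=Q/T$. Their number is $O\big((Q/T)^{3d}\big)=O\big(\frac1{\eps T^3}\big)$.

The first family of closed geodesics consists of all those coming from $P(Q)$. By Lemma \ref{lem:length}, it has total length $O(\frac1\eps)$.

We add one more family for each $m\in\{1,2,4,8,\dots\}$ with $m^2<T$. Apply Lemma \ref{lem:color} with
$$
R=R_m=2mQ\qquad\text{and}\qquad M=m^3,
$$
obtaining $N\gg m^{3d}$ disjoint sets $E_j$. The sets $\{u\in P(2R_m):F(u)\in E_j\}$ are disjoint and $\Gamma$-invariant. By Lemma \ref{lem:length}, for at least one $j$ the corresponding closed geodesics have total length
$$
\ll\ \frac{R_m^{3d}}{N}\ \ll\ Q^{3d}\ \ll\ \frac1\eps .
$$
Fix such an index $j(m)$, and take these geodesics as the family attached to $m$. There are $O(\log T)$ families, so the total length is as stated.

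It remains to check density. Let $x\in D$, with vectors $v_j$ and minima $\lambda_j$ as above. If $\lambda_1\leq Q/T$, then $x$ is within $O(\eps)$ of one of the chords. So assume that $\lambda_1>Q/T$. By Lemma \ref{lem:minima}(i), we also have $\lambda_1\leq Q$.

If $\|h(v_1)\|_1\geq c\lambda_1$, then \eqref{eq:flat} shows that $v_1\in P(Q)$ and $\dist(x,\gamma_{v_1})\ll\eps$. So the first family comes close enough.

Otherwise $\|h(v_2)\|_1\geq c\lambda_2$, by Lemma \ref{lem:minima}(ii). Let $m$ be the power of $2$ with
$$
\frac{Q}{4m^2}<\lambda_1\leq\frac{Q}{m^2}.
$$
Then $m^2<T$ and $\lambda_1\leq R_m/m^3$. Since $\lambda_1\lambda_2^2\leq Q^3$, we also have $\lambda_2\leq R_m$. Put $w=\lfloor R_m/\lambda_2\rfloor\,v_2$, so that
$$
\|w\|\leq R_m\qquad\text{and}\qquad\|h(w)\|_1\geq\frac c2R_m .
$$
If $d=1$, then $v_1$ is primitive because it is a shortest vector. So Lemma \ref{lem:color} applies with $v=v_1$ and $\lambda=\lambda_1$. It gives a vector $u=w+av_1$ with
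$$
F(u)\in E_{j(m)},\qquad \|av_1\|_1\leq\frac c4R_m,\qquad |u|_i\leq2R_m\quad(i\geq2).
$$
Hence $\|u\|_1\leq2R_m$ and $\|h(u)\|_1\geq\frac c4R_m\geq\frac c8\|u\|_1$. By \eqref{eq:flat}, $u\in P(2R_m)$ and $\dist(x,\gamma_u)\ll\eps$. The projection of $\gamma_u$ belongs to the family attached to $m$, which completes the proof.
\end{proof}

\section{Dense closed geodesics}

From now on $X$ is any closed hyperbolic surface, unless stated otherwise, and $\phi_t$ is the geodesic flow on $UT(X)$. The following joining lemma is essentially \cite[Theorem 2.4]{BPS}. We include a short proof because we also need to control tangent vectors.

\begin{lemma}\label{lem:join}
Let $0<\eta\leq\frac12$, and let $c_1,\dots,c_N$ be oriented geodesic segments on $X$. There is a closed geodesic $\gamma$ with
$$
\ell(\gamma)\ \leq\ \sum_i\ell(c_i)+O\left(N\log\frac1\eta\right)
$$
such that each unit tangent vector of each $c_i$ is within $\eta$ of a unit tangent vector of $\gamma$.
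\end{lemma}

\begin{proof}
We use Bowen's specification theorem \cite{Bowen}. For each $\rho>0$ there is $K$ such that any $N$ orbit segments of $\phi_t$ are $\rho$-shadowed by a single periodic orbit, whose period exceeds their total length by at most $NK$. Fix $\rho$ small compared with the injectivity radius. Apply the theorem after extending each $c_i$ by $t=\log\frac1\eta+C$ at both ends, where $C$ is a large constant, and call the resulting closed geodesic $\gamma$.

In $\Hyp$, a lift of an extended segment stays within $\rho$ of a lift of $\gamma$ that runs in the same direction. Along the segment, let $f$ be the hyperbolic sine of the signed distance to that lift. Then $f''=f$, so
$$
f(s)=\frac{f(s+t)+f(s-t)}{2\cosh t},\qquad f'(s)=\frac{f(s+t)-f(s-t)}{2\sinh t}.
$$
Thus $f$ and $f'$ are $O(e^{-t})$ along $c_i$. This gives the required closeness once $C$ is large.
\end{proof}

When the pieces are themselves closed geodesics, joining them costs little more than their length.

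\begin{lemma}\label{lem:joinclosed}
Suppose we are given oriented closed geodesics of total length $L$, and $N$ oriented segments of length $O(1)$. There is a closed geodesic of length
$$
\ll\ L+\left(N+\eps^{-1/2}\right)\log\frac1\eps
$$
that passes within $\eps$, in $UT(X)$, of all their unit tangent vectors.
\end{lemma}

\begin{proof}
We may assume that the closed geodesics are primitive and distinct. There are $O(e^t)$ closed geodesics of length at most $t$ on $X$ \cite{Buser}. So $O(\eps^{-1/2})$ of the given ones have length at most $\frac12\log\frac1\eps$, and at most $2L/\log\frac1\eps$ are longer. Regard each as a segment and apply Lemma \ref{lem:join} with $\eta=\eps$.
\end{proof}

The main theorem now follows.

\begin{reparith}
If $X$ is arithmetic, then $L_X(\eps)\ll\frac1\eps\log\log\frac1\eps$ for all $\eps\leq\frac1{10}$.
\end{reparith}

\begin{proof}
Apply Theorem \ref{thm:tech} with $T=\log\frac1\eps$, and join the pieces using Lemma \ref{lem:joinclosed}. We obtain an $O(\eps)$-dense closed geodesic of length
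$$
\ll\ \frac{\log T}{\eps}+\left(\frac1{\eps T^3}+\eps^{-1/2}\right)T\ \ll\ \frac1\eps\log\log\frac1\eps .
$$
Replacing $\eps$ by a small constant multiple of itself gives the theorem.
\end{proof}

On a general surface we use long random segments in place of the arithmetic geodesics, and then repair the few holes that they leave.

\begin{repall}
For all $\eps\leq\frac1{10}$, we have $L_X(\eps)\leq\frac{\area(X)}{2\eps}\left(\log\frac1\eps+3\log\log\frac1\eps+O(1)\right)$.
\end{repall}

\begin{proof}
Put $A=\area(X)$, $n=\log\frac1\eps$, $\eta=\eps/n$, $r=\eps-2\eta$ and $T=n^2$. Choose an $\eta$-dense set $Y\subset X$ with $O(n^2/\eps^2)$ points. If a family of segments meets the disk $B(p,r)$ for every $p\in Y$, then Lemma \ref{lem:join} turns it into an $\eps$-dense closed geodesic.

Consider a segment of length $T$ whose initial vector is chosen according to the Liouville probability measure. We estimate the probability $q$ that it meets a given disk $B=B(p,r)$. Give the inward unit vectors along $\partial B$ the measure $\cos\theta\,d\theta\,ds$, where $\theta$ is the angle with the normal. The total mass is $4\pi\sinh r$. Let $W$ be the set of inward vectors whose geodesic does not enter $B$ again within time $T$. A segment of length $T$ passes through $W$ at most once. So Santal\'o's formula \cite{Santalo} gives
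$$
q\ \geq\ \frac{T\cdot\operatorname{mass}(W)}{2\pi A}.
$$
Lift $B$ to $\Hyp$. Seen from a point of its boundary, another lift whose center is at distance $t$ subtends an angle $O(re^{-t})$, because $t$ is at least the systole. There are $O(e^t)$ centers within distance $t$. So the directions that reach another lift within time $T$ have measure $O(rT)$. It follows that $\operatorname{mass}(W)\geq4\pi r\,(1-O(rT))$, and so
$$
q\ \geq\ q_0:=\frac{2T\eps}{A}\left(1-\frac Cn\right)
$$
for a constant $C$ that does not depend on $p$.

Take $N=\lceil(n+3\log n)/q_0\rceil$ independent segments. They miss a given disk with probability at most $e^{-Nq_0}\leq\eps/n^3$. So for some choice they miss only $O(\frac1{\eps n})$ of the disks $B(p,r)$, $p\in Y$. Add a unit segment through the center of each missed disk. We now have $O(\frac1{\eps n})$ segments, of total length at most
$$
NT+O\left(\frac1{\eps n}\right)\ \leq\ \frac A{2\eps}\big(n+3\log n+O(1)\big).
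$$
Since $\log\frac1\eta\ll n$, joining them adds only $O(\frac1\eps)$.
\end{proof}

In the unit tangent bundle, the invariance of volume provides the closed geodesics to be joined. The idea is close to Lax's approximation of measure preserving maps by permutations \cite{Lax}, and to the construction of de Bruijn sequences from Eulerian circuits.

\begin{reptangent}
The shortest closed geodesic whose tangent vectors are $\eps$-dense in $UT(X)$ has length $\asymp\eps^{-2}$.
\end{reptangent}

\begin{proof}
The $\eps$-neighborhood in $UT(X)$ of a closed orbit of length $\ell$ has volume $O(\eps^2\ell)$. This gives the lower bound.

For the upper bound, we use the shadowing lemma for periodic pseudo-orbits \cite[Chapter 5]{FH}, in the following form. Suppose that $w_1,\dots,w_s$ is a cyclic sequence in $UT(X)$, and that $\dist(\phi_{t_j}w_j,w_{j+1})\ll\eps$ for some times $t_j\in[2,10]$. Then a closed orbit of length $O(s)$ passes within $O(\eps)$ of every $w_j$.

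For $u\in UT(X)$, let
$$
B(u)=\{\phi_tw:\ \dist(w,u)\leq\eps,\ |t|\leq1\}.
$$
This set has volume $\gg\eps^2$. Choose a maximal family $u_1,\dots,u_N$ for which the sets $B(u_i)$ are disjoint. For every $u$, the set $B(u)$ meets some $B(u_i)$. The flow is Lipschitz over bounded times, so $u$ then lies in
$$
B'(u_i)=\{\phi_tw:\ \dist(w,u_i)\leq C\eps,\ |t|\leq2\},
$$
where $C\geq1$ is a constant. We can therefore partition $UT(X)$ into measurable sets $A_i$ with $B(u_i)\subset A_i\subset B'(u_i)$. Define
$$
f(i,j)=\frac{\vol(A_i\cap\phi_{-6}A_j)}{\min_l\vol(A_l)},
$$
and form the directed graph with an edge $i\to j$ whenever $f(i,j)>0$. For each edge there is $t\in[2,10]$ with $\dist(\phi_tu_i,u_j)\ll\eps$. Because the flow preserves volume,
$$
\sum_jf(i,j)=\sum_jf(j,i)\geq1\quad\text{for all } i,\qquad\text{and}\qquad\sum_{i,j}f(i,j)\ll\eps^{-2}.
$$

So $f$ is a circulation with flow at least $1$ through each vertex. By the integrality theorem for minimum cost circulations \cite[Chapter 12]{Schrijver}, applied after splitting each vertex into an edge with lower bound $1$, there is an integer circulation on the same graph with this property and no greater total weight. It decomposes into directed cycles that together visit all vertices and use $O(\eps^{-2})$ edges.

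Shadowing these cycles gives closed orbits of total length $O(\eps^{-2})$. Their union passes within $O(\eps)$ of each $u_i$, and hence within $O(\eps)$ of each point of $A_i$. Join them by Lemma \ref{lem:joinclosed}, and replace $\eps$ by a small constant multiple of itself.
\end{proof}

Finally we return to self-intersections, arguing as in \cite{BPS}.

\begin{repint}
If $X$ is arithmetic and $\eps\leq\frac1{10}$, some $\eps$-dense closed geodesic $\gamma$ satisfies $i(\gamma,\gamma)\ll\frac1{\eps^2}\left(\log\log\frac1\eps\right)^2$.
\end{repint}

\begin{proof}
Let $\gamma$ be a shortest $\eps$-dense closed geodesic. Divide it into $O(\ell(\gamma))$ arcs shorter than the injectivity radius of $X$. These arcs are embedded and no two of them cross more than once, so $i(\gamma,\gamma)\ll\ell(\gamma)^2$. Now apply Theorem \ref{thm:arith}.
\end{proof}

\end{document}
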